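\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=34mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Zent}{\operatorname{Z}}
\newcommand{\Op}{\operatorname{O}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
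\newcommand{\QQ}{\mathbb Q}
\numberwithin{equation}{section}

\title{A counting criterion for perfect isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recent proof of the blockwise Alperin weight conjecture rests on a $p$-adic divisibility property of numbers of branched covers of a torus. We identify the congruence that plays the same role for Brou\'e's perfect isometries. An isomorphism between the $p$-singular class functions of two blocks extends to a perfect isometry if and only if it preserves weighted Hurwitz numbers $p$-adically as the Euler characteristic becomes highly divisible (Theorem~\ref{main}). We also give an effective form of the divisibility theorem behind the weight conjecture (Theorem~\ref{effective}). We strengthen it for groups with cyclic Sylow $p$-subgroups (Corollary~\ref{cyclic}), and show that this strengthening fails for $\Sz(8)$ (Theorem~\ref{suzuki}).
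\end{abstract}

\maketitle

\section{Introduction}

Several conjectures describe the representations of a $p$-block of a finite group in terms of normalisers of $p$-subgroups. The following one determines the number of simple modules. A \emph{weight} of $G$ is a pair $(Q,\theta)$ formed by a $p$-subgroup $Q$ and a defect zero character $\theta$ of $\NNN_G(Q)/Q$.

\begin{conj}[\cite{Alp}]\label{AWC}
Every $p$-block of a finite group $G$ has as many irreducible Brauer characters as it has $G$-classes of weights.
\end{conj}

For abelian defect groups Brou\'e proposed a reason for this equality.

\begin{conj}[\cite{Bro}]\label{Broue}
A $p$-block of $G$ with abelian defect group $D$ is perfectly isometric to its Brauer correspondent in $\NNN_G(D)$.
\end{conj}

For a long time Conjecture~\ref{AWC} was approached through inductive conditions on simple groups. Brough and Sp\"ath \cite{BS} gave a criterion for these conditions that is suited to groups of Lie type. The conjecture is now proved in the preprint \cite{OAI}, by a different method. The alternating sum of Kn\"orr and Robinson \cite{KR} is written there as a $p$-adic limit of weighted numbers of solutions of
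\[
[a,b]\,u_1\cdots u_n=1\qquad\text{with all $u_j$ $p$-singular}.
\]
A geometric argument then shows that, in a group $J$ with $\Op_p(J)=1$, the number of generating solutions with a prescribed multiset of conjugacy classes tends $p$-adically to zero as $n$ runs through the powers of $p$.

It is natural to ask what a statement of this kind would have to say in order to yield a perfect isometry, and not only an equality of numbers. Our main result, Theorem~\ref{main}, answers this. As in the inductive method of Puig and Usami \cite{PU}, we start from a map between the class functions of two blocks that vanish on $p$-regular elements. We show that it extends to a perfect isometry exactly when the weighted numbers of covers of a surface of genus $g$ with $n$ branch points satisfy a congruence modulo the $p$-part of $2g-2+n$.

In Section~4 we compare the two conjectures in these terms. The weight conjecture gives divisibility when \emph{each} class occurs a number of times that is divisible by a high power of $p$. For a group with a strongly $p$-embedded subgroup, a perfect isometry compatible with restriction is equivalent to divisibility under a hypothesis on $2g-2+n$ alone.

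We do not prove Conjecture~\ref{Broue}, nor any new case of it. The example of $\Sz(8)$ shows that the required congruence, unlike the theorem of \cite{OAI}, is false for general groups. A geometric proof of it would therefore have to use a hypothesis on the defect groups.

The use of $p$-adic limits of powers of $p$-singular central elements is taken from \cite{OAI}. The element in Lemma~\ref{unit} goes back to Tsushima \cite{Tsu}. That the ratios $\rho_\chi$ in Section~3 are $p$-adic units is due to Brou\'e \cite[\S1]{Bro}. Divisibility theorems of a different kind for covers of elliptic curves were found by Chen \cite{Che}. Conjecture~\ref{AWC} is used only in \S4.1.

\section{Preliminaries}

We first fix notation for class functions and recall perfect isometries. We then introduce Hurwitz numbers and prove two elementary lemmas.

\subsection{Recall}

Our notation for blocks and characters follows \cite{Nav}. The prime $p$ is fixed. Let $\cO$ be a complete discrete valuation ring of characteristic zero with maximal ideal $\fp$ and residue field $\overline{\mathbb F}_p$. We assume that its field of fractions $\mathbb K$ contains the $|G|$-th roots of unity for all groups $G$ considered. The valuation $v$ is normalised by $v(p)=1$.

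\begin{notation}
For $\mathbb K$-valued class functions $f,f'$ on $G$ let
$\langle f,f'\rangle:=|G|^{-1}\sum_{x\in G}f(x^{-1})f'(x)$.
For $\chi\in\Irr(G)$ let
\[
c_\chi:=|G|/\chi(1)\qquad\text{and}\qquad \omega_\chi(f):=c_\chi\langle f,\chi\rangle .
\]
Thus $\omega_\chi(f)$ is the value of the central character of $\chi$ on $\sum_x f(x^{-1})x$. If $f$ is $\cO$-valued, then $\omega_\chi(f)\in\cO$, and its residue depends only on the block of $\chi$.

For a set $\cB$ of blocks of $G$ let $f_\cB:=\sum_{\chi\in\Irr(\cB)}\langle f,\chi\rangle\chi$. Among the $\cO$-valued class functions $f$ with $f=f_\cB$, let $S(\cB)$ be the set of those vanishing on all $p$-regular elements, and $R(\cB)$ the set of those vanishing on all $p$-singular elements.
\end{notation}

The map $f\mapsto f_\cB$ preserves $\cO$-valued functions, since block idempotents lie in $\cO G$. The class functions vanishing on $p$-singular elements are spanned by the projective indecomposable characters $\Phi_\varphi$, and each of these lies in one block. Hence $f\mapsto f_\cB$ preserves this space. It also preserves its orthogonal complement, the space of class functions vanishing on $p$-regular elements. In particular $\mathbb K\Irr(\cB)$ is the orthogonal sum of $\mathbb KS(\cB)$ and $\mathbb KR(\cB)$.

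\begin{df}[\cite{Bro}]
Let $\cB$ and $\cB'$ be sets of blocks of $G$ and $H$. Let $\Lambda\colon\ZZ\Irr(\cB)\to\ZZ\Irr(\cB')$ be a bijective isometry, and set
$\mu(x,y):=\sum_{\chi\in\Irr(\cB)}\chi(x)\Lambda(\chi)(y)$.
Then $\Lambda$ is \emph{perfect} if for all $x\in G$ and $y\in H$
\begin{enumerate}[(a)]
\item $\mu(x,y)/|\Cent_G(x)|$ and $\mu(x,y)/|\Cent_H(y)|$ lie in $\cO$, and
\item $\mu(x,y)=0$ whenever exactly one of $x$ and $y$ is $p$-regular.
\end{enumerate}
We also write $\Lambda$ for its $\mathbb K$-linear extension.
\end{df}

The next lemma is a variant of a standard characterisation of perfect isometries, see \cite[\S4]{Bro}.

\begin{lm}\label{perfect}
A bijective isometry $\Lambda\colon\ZZ\Irr(\cB)\to\ZZ\Irr(\cB')$ with $\Lambda(S(\cB))=S(\cB')$ is perfect.
\end{lm}

\begin{proof}
Taking orthogonal complements gives $\Lambda(\mathbb KR(\cB))=\mathbb KR(\cB')$. The generalised characters in $\mathbb KR(\cB)$ are the integral combinations of the $\Phi_\varphi$ with $\varphi\in\IBr(\cB)$, see \cite[Ch.~2]{Nav}. So $\Lambda$ maps this lattice onto its analogue for $\cB'$.

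A function $f\in\mathbb KR(\cB)$ agrees with $\sum_\varphi\langle f,\Phi_\varphi\rangle\varphi$ on $p$-regular elements, and the irreducible Brauer characters are linearly independent modulo $\fp$. Hence $f$ is $\cO$-valued if and only if all $\langle f,\Phi_\varphi\rangle$ lie in $\cO$. It follows that $\Lambda(R(\cB))=R(\cB')$.

Let $\delta$ be the characteristic function of the class of $x^{-1}$. Then $\delta_\cB$ lies in $R(\cB)$ if $x$ is $p$-regular, and in $S(\cB)$ otherwise. Moreover $\Lambda(\delta_\cB)(y)=\mu(x,y)/|\Cent_G(x)|$. This proves (b) and the first half of (a). For the second half apply the same argument to $\Lambda^{-1}$.
\end{proof}

\subsection{Hurwitz numbers}

Let $g,n\geq1$. A \emph{tuple of genus $g$} in $G$ is a sequence $(a_1,b_1,\dots,a_g,b_g,u_1,\dots,u_n)$ of elements of $G$ with
\[
[a_1,b_1]\cdots[a_g,b_g]\,u_1\cdots u_n=1 .
\]
Up to conjugacy these tuples classify the $G$-covers of a surface of genus $g$ with $n$ punctures. We always write
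\[
w:=2g-2+n
\]
for the negative of the Euler characteristic of that surface, and $w_p$ for the $p$-part of $w$.

\begin{df}
For class functions $f_1,\dots,f_n$ on $G$, the \emph{Hurwitz number} $h_G(g;f_1,\dots,f_n)$ is $|G|^{-1}$ times the sum of $f_1(u_1^{-1})\cdots f_n(u_n^{-1})$ over all tuples of genus $g$.

A normal subset $K$ of $G$, written in place of a class function, stands for the characteristic function of $K^{-1}$. Thus $|G|\,h_G(g;K_1,\dots,K_n)$ is the number of tuples with $u_j\in K_j$ for all $j$. We say that these have \emph{type} $(g;K_1,\dots,K_n)$.
\end{df}

Frobenius' formula \cite[Appendix~A.1]{LZ} states that
\begin{equation}\label{frob}
h_G(g;f_1,\dots,f_n)=\sum_{\chi\in\Irr(G)}c_\chi^{\,2g-2}\,\omega_\chi(f_1)\cdots\omega_\chi(f_n).
\end{equation}
If the $f_j$ lie in $S(\cB)$, then only the characters in $\Irr(\cB)$ contribute.

\begin{lm}\label{unit}
Let $\cB$ be a set of blocks of $G$ of positive defect, and let $t$ be the characteristic function of the set of non-trivial $p$-elements of $G$. Then $t_\cB\in S(\cB)$, and $\omega_\chi(t_\cB)\equiv-1\pmod p$ for all $\chi\in\Irr(\cB)$.
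\end{lm}

\begin{proof}
The first assertion follows from \S2.1. Let $t'$ be the characteristic function of the set of all $p$-elements. On a subgroup $P\times Q$, with $P$ a $p$-group and $Q$ a $p'$-group, $|G|_{p'}t'$ is an integer multiple of the inflated regular character of $Q$. By Brauer's characterisation of characters, $|G|_{p'}\langle t',\chi\rangle\in\ZZ$. As $p$ divides $c_\chi$, we get $\omega_\chi(t')\equiv0\pmod p$. Finally $\omega_\chi(t_\cB)=\omega_\chi(t)=\omega_\chi(t')-1$.
\end{proof}

\begin{lm}\label{powers}
Let $x,y\in\cO$ with $v(x-y)\geq p^{-a}$ for an integer $a\geq0$. If $m\geq a$ and $r$ is a positive multiple of $p^m$, then $v(x^r-y^r)\geq m-a+1$.
\end{lm}

\begin{proof}
If $v(x-y)\geq\delta>0$, the binomial theorem gives $v(x^p-y^p)\geq\min(p\delta,1+\delta)$. So after $a$ steps the valuation is at least $1$, and each further step raises this bound by $1$. Lastly $x^{p^m}-y^{p^m}$ divides $x^r-y^r$.
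\end{proof}

In particular, let $x\in\cO^\times$ have residue in $\mathbb F_q$, and let $M\geq1$. Then $x^{M(q-1)p^m}\to1$ as $m\to\infty$.

\section{The criterion}

The main result is as follows. The map $I$ is not assumed to be an isometry, and $\cB$ and $\cB'$ are not assumed to contain the same number of characters.

\begin{thm}\label{main}
Let $\cB$ and $\cB'$ be sets of $p$-blocks of positive defect of finite groups $G$ and $H$. Let $I\colon S(\cB)\to S(\cB')$ be an isomorphism of $\cO$-modules. For $f_1,\dots,f_n\in S(\cB)$ set
\[
\Delta(g;f_1,\dots,f_n):=h_G(g;f_1,\dots,f_n)-h_H(g;If_1,\dots,If_n).
\]
Then the following are equivalent.
\begin{enumerate}[(i)]
\item $I$ is the restriction of a perfect isometry between $\cB$ and $\cB'$.
\item For all $g,n\geq1$ such that $p-1$ divides $w=2g-2+n$, and all $f_1,\dots,f_n\in S(\cB)$,
\[
\Delta(g;f_1,\dots,f_n)\equiv0\pmod{p^{2g-1}w_p}.
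\]
\item For all $g,e\geq1$ there is an integer $M\geq1$ such that
\[
\Delta(g;f_1,\dots,f_n)\equiv0\pmod{p^e}
\]
whenever $M$ divides $w$ and $f_1,\dots,f_n\in S(\cB)$.
\end{enumerate}
\end{thm}

For the proof we need a function on which all central characters, on both sides, take unit values.

\begin{lm}\label{common}
In the situation of Theorem~\ref{main} there is some $f\in S(\cB)$ such that $\omega_\chi(f)$ and $\omega_\psi(If)$ are units for all $\chi\in\Irr(\cB)$ and $\psi\in\Irr(\cB')$.
\end{lm}

\begin{proof}
The maps $\omega_\chi$ and $\omega_\psi\circ I$ induce linear forms on $S(\cB)/\fp S(\cB)$. They are non-zero by Lemma~\ref{unit} and the surjectivity of $I$. A vector space over an infinite field is not a finite union of hyperplanes, so $f$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $f$ as in Lemma~\ref{common}.

Assume (i), and write the perfect isometry as $\chi\mapsto\varepsilon_\chi\chi'$ with $\varepsilon_\chi=\pm1$ and $\chi'\in\Irr(\cB')$. Every $f_1\in S(\cB)$ satisfies $\langle f_1,\chi\rangle=\varepsilon_\chi\langle If_1,\chi'\rangle$. Hence
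\begin{equation}\label{rho}
\omega_\chi(f_1)=\rho_\chi\,\omega_{\chi'}(If_1),\qquad\text{where }\rho_\chi:=\varepsilon_\chi c_\chi/c_{\chi'}\in\QQ .
\end{equation}
Taking $f_1=f$ shows that $\rho_\chi$ is a $p$-adic unit. Since $2g-2$ is even, \eqref{frob} gives
\begin{equation}\label{difference}
\Delta(g;f_1,\dots,f_n)=\sum_{\chi\in\Irr(\cB)}(\rho_\chi^{\,w}-1)\,c_{\chi'}^{\,2g-2}\prod_{j=1}^n\omega_{\chi'}(If_j).
\end{equation}
The group $(\ZZ/pw_p\ZZ)^\times$ has order $(p-1)w_p$. So $\rho_\chi^{\,w}\equiv1\pmod{pw_p}$ when $p-1$ divides $w$. As $p$ divides every $c_{\chi'}$, we obtain (ii).

Statement (ii) implies (iii) with $M=(p-1)p^e$.

Now assume (iii). Let $\mathbb F_q$ contain the residues of all $\omega_\chi(f)$ and $\omega_\psi(If)$. Fix $g\geq1$, $r\geq0$ and $f_1,\dots,f_r\in S(\cB)$. Given $e$, take $M$ as in (iii). For large $m$ define $n\geq r$ by
\[
2g-2+n=w=M(q-1)p^m,
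\]
and set $f_{r+1}=\dots=f_n=f$. By \eqref{frob},
\[
h_G(g;f_1,\dots,f_n)=\sum_{\chi\in\Irr(\cB)}\omega_\chi(f)^w\left(\frac{c_\chi}{\omega_\chi(f)}\right)^{2g-2}\prod_{j=1}^r\frac{\omega_\chi(f_j)}{\omega_\chi(f)} .
\]
Only the factor $\omega_\chi(f)^w$ depends on $m$, and it tends to $1$ as $m\to\infty$. The same holds for $H$. The two limits are congruent modulo $p^e$ and do not depend on $e$, so they are equal. In terms of scalar products this reads
\begin{equation}\label{moments}
\sum_{\chi\in\Irr(\cB)}\langle f,\chi\rangle^{2-2g}\prod_{j=1}^r\frac{\langle f_j,\chi\rangle}{\langle f,\chi\rangle}
=\sum_{\psi\in\Irr(\cB')}\langle If,\psi\rangle^{2-2g}\prod_{j=1}^r\frac{\langle If_j,\psi\rangle}{\langle If,\psi\rangle}.
\end{equation}

Let $s_1,\dots,s_d$ be an $\cO$-basis of $S(\cB)$. Consider the points
\begin{align*}
x_\chi&:=\left(\frac1{\langle f,\chi\rangle^2},\frac{\langle s_1,\chi\rangle}{\langle f,\chi\rangle},\dots,\frac{\langle s_d,\chi\rangle}{\langle f,\chi\rangle}\right),\\
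y_\psi&:=\left(\frac1{\langle If,\psi\rangle^2},\frac{\langle Is_1,\psi\rangle}{\langle If,\psi\rangle},\dots,\frac{\langle Is_d,\psi\rangle}{\langle If,\psi\rangle}\right)
\end{align*}
of $\mathbb K^{d+1}$. By \eqref{moments} we have $\sum_\chi F(x_\chi)=\sum_\psi F(y_\psi)$ for every monomial $F$, and hence for every polynomial $F$. Choose $F$ equal to $1$ at one of these finitely many points and to $0$ at the others. Since $\mathbb K$ has characteristic zero, that point occurs equally often among the $x_\chi$ and among the $y_\psi$.

So there is a bijection $\Irr(\cB)\to\Irr(\cB')$, $\chi\mapsto\chi'$, with $x_\chi=y_{\chi'}$. The first coordinate gives signs $\varepsilon_\chi$ with $\langle f,\chi\rangle=\varepsilon_\chi\langle If,\chi'\rangle$. The other coordinates then give
\[
\langle s_i,\chi\rangle=\varepsilon_\chi\langle Is_i,\chi'\rangle\qquad(1\leq i\leq d).
\]
Hence the isometry $\Lambda\colon\chi\mapsto\varepsilon_\chi\chi'$ satisfies $\Lambda(s_i)=Is_i$ for all $i$. It extends $I$, and it is perfect by Lemma~\ref{perfect}.
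\end{proof}

\begin{rem}
The case $g=1$, $r=0$ of \eqref{moments} is the equality $|\Irr(\cB)|=|\Irr(\cB')|$. For a block with abelian defect group and its Brauer correspondent, this is the equality predicted by the weight conjecture. It arises from tuples of genus one in which all punctures carry the same weight $f$. The proof shows that a perfect isometry requires exactly the same limit statement with finitely many extra handles and finitely many punctures of different weights.
\end{rem}

\section{Divisibility of numbers of covers}

We now count tuples whose entries $u_j$ lie in prescribed conjugacy classes. A tuple in a group $J$ is \emph{generating} if its entries generate $J$. Such tuples correspond to connected covers.

\subsection{The divisibility given by the weight conjecture}

Let $X$ be a finite group. For a chain $\sigma=(1<P_1<\dots<P_r)$ of $p$-subgroups, with $r\geq0$, put $|\sigma|:=r$ and let $X_\sigma$ be its stabiliser. Kn\"orr and Robinson \cite{KR} proved that $b^X$ is defined for every block $b$ of $X_\sigma$. They also proved that Conjecture~\ref{AWC} for all finite groups is equivalent to
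\begin{equation}\label{KR}
\sum_{\sigma}(-1)^{|\sigma|}\sum_{b^X=B}|\Irr(b)|=0
\end{equation}
for all $X$ and all blocks $B$ of $X$ of positive defect. Here $\sigma$ runs through representatives of the $X$-classes of chains, and $b$ through blocks of $X_\sigma$. Thus \eqref{KR} holds by \cite[Thm~1.1]{OAI}.

\begin{thm}\label{effective}
Let $J$ be a finite group with $\Op_p(J)=1$ and $|J|_p=p^a$. Let $K_1,\dots,K_n$ be $p$-singular classes of $J$, with $n\geq1$.
\begin{enumerate}[(a)]
\item Suppose that every class occurs among the $K_j$ a number of times divisible by $p^m$, where $m\geq a$. Then $p^{m-a+1}$ divides the number of generating tuples of type $(1;K_1,\dots,K_n)$.
\item Suppose that $p^s$ divides $n$, where $s\geq2a$. Consider the generating tuples of genus one whose type is some reordering of $(K_1,\dots,K_n)$. Then $p^{s-2a+1}$ divides the number of their $J$-conjugacy classes.
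\end{enumerate}
\end{thm}

Part (b) gives an explicit threshold in the uniform divisibility theorem of \cite{OAI}. It is deduced from the weight conjecture, so it is not an independent proof of that theorem.

\begin{proof}
(a) Let $X\leq J$ and let $\psi\in\Irr(X_\sigma)$ lie in a block inducing to $B$. By the definition of block induction, the residue of $\omega_\psi(K_j\cap X_\sigma)$ is the value of the central character of $B$ on the sum of $K_j\cap X$. Let $\tau_{B,j}$ be the Teichm\"uller lift of this residue. It is zero if $B$ has defect zero, because $K_j$ is $p$-singular.

Both $\omega_\psi(K_j\cap X_\sigma)$ and $\tau_{B,j}$ lie in the field generated over $\QQ_p$ by the $|J|$-th roots of unity. Its ramification index is at most $p^a$. Grouping equal classes together, Lemma~\ref{powers} gives
\[
\prod_j\omega_\psi(K_j\cap X_\sigma)\equiv\prod_j\tau_{B,j}\pmod{p^{m-a+1}}.
\]
By \eqref{frob} and \eqref{KR} it follows that
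\begin{equation}\label{chains}
\sum_\sigma(-1)^{|\sigma|}\,h_{X_\sigma}(1;K_1\cap X_\sigma,\dots,K_n\cap X_\sigma)\equiv0\pmod{p^{m-a+1}}.
\end{equation}

For $Y\leq J$ let $E(Y)$ be the number of tuples of type $(1;K_1,\dots,K_n)$ that generate $Y$. Multiplied by $|X|$, the left-hand side of \eqref{chains} equals $\sum_{Y\leq X}e_X(Y)E(Y)$. Here $e_X(Y)$ is the sum of $(-1)^{|\sigma|}$ over all chains in $X$ fixed by $Y$.

If $\Op_p(Y)\neq1$, the poset of non-trivial $Y$-invariant $p$-subgroups of $X$ is contracted by
\[
P\leq P\Op_p(Y)\geq\Op_p(Y),
\]
so $e_X(Y)=0$. If $\Op_p(X)=1$, then $e_X(X)=1$. By induction on $|X|$, the number $E(X)$ is divisible by $p^{m-a+1}$ for all $X\leq J$ with $\Op_p(X)=1$.

(b) Applying \eqref{frob} to all subgroups of $J$ and using M\"obius inversion shows that $E(J)$ does not depend on the order of the classes. Let $n_K$ be the multiplicity of the class $K$, and let $m$ be the least of the $v(n_K)$. The number of orderings is $n!/\prod_K n_K!$. This is an integer multiple of $n/n_K$ for every class $K$ that occurs, so its valuation is at least $s-m$.

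Hence the total number of tuples is divisible by $p^{s-a+1}$. This is immediate if $m<a$, and follows from (a) otherwise. Each conjugacy class of generating tuples has $|J:\Zent(J)|$ elements, which gives (b).
\end{proof}

\subsection{Strongly embedded subgroups}

A proper subgroup $H$ of $G$ is \emph{strongly $p$-embedded} if $p$ divides $|H|$ but does not divide $|H\cap H^x|$ for any $x\in G\setminus H$. An example is the normaliser of a non-normal trivial intersection Sylow $p$-subgroup.

Such an $H$ is self-normalising and contains a Sylow $p$-subgroup of $G$. It also contains the centraliser of each of its $p$-singular elements. Every $p$-singular element of $G$ lies in exactly one conjugate of $H$, and $K\mapsto K\cap H$ is a bijection between the $p$-singular classes of $G$ and those of $H$.

For $p$-singular classes $K_j$, let $A(g;K_1,\dots,K_n)$ be the number of tuples of type $(g;K_1,\dots,K_n)$ that lie in no conjugate of $H$. The properties above give
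\begin{equation}\label{A}
A(g;K_1,\dots,K_n)=|G|\,\bigl(h_G(g;K_1,\dots,K_n)-h_H(g;K_1\cap H,\dots,K_n\cap H)\bigr).
\end{equation}

\begin{thm}\label{embedded}
Let $H$ be strongly $p$-embedded in $G$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item There are a bijection $\chi\mapsto\chi'$ between the irreducible characters of positive defect of $G$ and of $H$, and signs $\varepsilon_\chi$, such that $\chi(u)=\varepsilon_\chi\chi'(u)$ for all $p$-singular $u\in H$.
\item $A(g;K_1,\dots,K_n)$ is divisible by $|G|_p\,p^{2g-1}w_p$ for all $g,n\geq1$ and all $p$-singular classes $K_j$.
\item For each $g\geq1$, the numbers $A(g;K_1,\dots,K_n)$ tend $p$-adically to zero as $w_p\to\infty$, uniformly in the $p$-singular classes $K_j$.
\end{enumerate}
The map $\chi\mapsto\varepsilon_\chi\chi'$ in (i) is a perfect isometry.
\end{thm}

\begin{proof}
Let $\cB$ and $\cB'$ consist of all blocks of positive defect of $G$ and $H$. Characters of defect zero vanish on $p$-singular elements. So the characteristic functions of the $p$-singular classes form bases of $S(\cB)$ and $S(\cB')$, and restriction is an isomorphism $I\colon S(\cB)\to S(\cB')$. Since $\Cent_G(u)=\Cent_H(u)$ for $p$-singular $u\in H$, condition (i) says that $\chi\mapsto\varepsilon_\chi\chi'$ extends $I$. Such a map is perfect by Lemma~\ref{perfect}.

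By \eqref{A} and multilinearity, (iii) implies Theorem~\ref{main}(iii), and hence (i). Clearly (ii) implies (iii).

Assume (i). The function $t$ of Lemma~\ref{unit} restricts to the corresponding function for $H$. So \eqref{rho} gives $\rho_\chi\equiv1\pmod p$. Hence $\rho_\chi^{\,w}\equiv1\pmod{pw_p}$ for every $w$, by Lemma~\ref{powers}. Now (ii) follows from \eqref{difference} and \eqref{A}.
\end{proof}

\begin{cor}\label{cyclic}
Let $J$ be a finite group with cyclic Sylow $p$-subgroups and $\Op_p(J)=1$. Let $g,n\geq1$ and let $K_1,\dots,K_n$ be $p$-singular classes. Then the number of generating tuples of type $(g;K_1,\dots,K_n)$ is divisible by $p^{2g}(2g-2+n)_p$.
\end{cor}

\begin{proof}
Let $X\leq J$ have order divisible by $p$ and $\Op_p(X)=1$. Let $Q\leq X$ have order $p$, and put $H:=\NNN_X(Q)$. Then $H\neq X$, and $Q$ is the only subgroup of order $p$ of $H$. So $H$ is strongly $p$-embedded in $X$. Block induction is a bijection $b\mapsto B$ from the blocks of $H$ to the blocks of $X$ of positive defect.

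By a theorem of Rouquier \cite{Rou}, the stable equivalence between $B$ and $b$ given by restriction lifts to a derived equivalence whose complex differs from the restriction bimodule only by projective bimodules. Hence there is a bijective isometry sending each $\chi\in\Irr(B)$ to the $b$-component of $\chi_H$, up to a virtual projective character. By Brauer's second main theorem, this component agrees with $\chi$ on the $p$-singular elements of $H$. So Theorem~\ref{embedded}(i) holds for $X$.

A subgroup $Y\leq X$ of order divisible by $p$ lies in a conjugate of $H$ exactly when $\Op_p(Y)\neq1$. Let $E(Y)$ be the number of tuples of type $(g;K_1,\dots,K_n)$ that generate $Y$. Split each $K_j\cap X$ into $X$-classes and apply Theorem~\ref{embedded}(ii). This gives
\[
\sum_{Y\leq X,\ \Op_p(Y)=1}E(Y)\equiv0\pmod{p^{2g}w_p}.
\]
Since $E(Y)=0$ for $p'$-groups $Y$, the claim follows by induction on $|X|$.
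\end{proof}

Finally we show that the hypothesis of Theorem~\ref{effective}(a) cannot be replaced by a hypothesis on $n$ alone. The Suzuki groups in characteristic $2$ are known not to admit the perfect isometries in question, see \cite{Rob}. For the smallest of them we compute the resulting $2$-adic limit.

\begin{thm}\label{suzuki}
Let $G=\Sz(8)$, $p=2$ and $n=2^s$. Let $K_1$ be a class of elements of order $4$, and let $K_2=\dots=K_n$ be the class of involutions. Let $E_s$ be the number of conjugacy classes of generating tuples of type $(1;K_1,\dots,K_n)$. Then
\[
\lim_{s\to\infty}E_s=-\frac{512}{35}\qquad\text{in }\ZZ_2 .
\]
\end{thm}

\begin{proof}
The Sylow normaliser $H=2^{3+3}\rtimes C_7$ is strongly $2$-embedded. The other maximal subgroups of $G$ are $C_{13}\rtimes C_4$, $C_5\rtimes C_4$ and $D_{14}$, see \cite{Atl}. The last one has no element of order $4$. In the first two, the product $[a,b]u_1\cdots u_n$ would map to a generator of $C_4$. So a tuple of the given type that lies in no conjugate of $H$ generates $G$. As $\Zent(G)=1$, \eqref{A} gives
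\[
E_s=h_G(1;K_1,\dots,K_n)-h_H(1;K_1\cap H,\dots,K_n\cap H).
\]

Let $u\in K_1\cap H$ and $z\in K_2\cap H$. Their centralisers have orders $16$ and $64$. The characters of positive defect take the following values. Those of $G$ are taken from \cite{Atl}. Those of the Frobenius group $H$ are inflated from $C_7$ or induced from its kernel.
\[
\begin{array}{l|ccccc|ccc}
&\multicolumn{5}{c|}{G}&\multicolumn{3}{c}{H}\\ \hline
\text{degree}&1&65&35&91&14&1&7&14\\
\text{number of characters}&1&3&3&1&2&7&1&2\\
\text{value at }z&1&1&3&-5&-2&1&7&-2\\
\text{value at }u&1&1&-1&-1&\pm2i&1&-1&\pm2i
\end{array}
\]
For each of these characters $\chi$, the central character takes the value $c_\chi\chi(z)/64$ on the class of $z$. This is an odd integer, so its $2^s$-th power tends to $1$. Hence the summand of $\chi$ in \eqref{frob} tends to $4\chi(u)/\chi(z)$. In each group the two characters of degree $14$ cancel. Therefore
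\[
\lim_{s\to\infty}E_s=4\Bigl(4-1+\frac15\Bigr)-4\Bigl(7-\frac17\Bigr)=-\frac{512}{35}.\qedhere
\]
\end{proof}

\begin{rem}
The classes in Theorem~\ref{suzuki} have $2^s$ orderings. So for large $s$ the number considered in Theorem~\ref{effective}(b) has $2$-adic valuation exactly $s+9$. The exponent in Theorem~\ref{effective}(b) can therefore be improved in general by at most a constant depending on $J$.
\end{rem}

\end{document}
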